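# Anchor regression beyond shifts: edge, noise and do-interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction when the mechanisms of a linear structural causal model change between training and testing. The robustness guarantee of anchor regression requires the perturbation to be uncorrelated with the noise, which excludes changes of edges and hard interventions. We remove this requirement. For interventions that depend on any prescribed set of parents, the exact worst-case risk is a penalized anchor loss, minimized over one scalar. If the parents are covariates, anchor regression is exactly minimax at an explicit value of its tuning parameter, and its original guarantee holds unchanged for a much larger class of interventions. If the response can be a parent, the whole anchor path can lose an unbounded factor, and we give the minimax predictor. Under Gaussian noise, the best linear predictor is minimax among all measurable predictors up to a universal factor. We characterize the optimal factor and show that it lies between $\pi/(\pi-2)$ and $2\pi$.

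## 1 Introduction

Distributions often change because a part of the system starts to react differently to the rest. A treatment is assigned by a new rule, a regulatory link is weakened, or a variable is fixed at a given value. In each case the perturbation is a function of the system itself, and it may be amplified by feedback.

Anchor regression (Rothenhäusler et al., 2021) uses exogenous variables to protect against perturbations of bounded strength. Its theory treats shifts that arrive from outside the system, and its authors list noise, edge and do-interventions as an open direction. This paper extends their main theorem to such interventions.

### 1.1 Distributionally robust prediction

Let $X\in\mathbb R^d$ be covariates, $Y$ a response and $A$ a vector of anchors. Write $P_A$ for the $L_2$-projection on the linear span of $A$. With $r_b=Y-X^\top b$, put
$$
\ell_0(b)=\mathbb E_{\rm train}[((\mathrm{Id}-P_A)r_b)^2],\qquad \ell_1(b)=\mathbb E_{\rm train}[(P_Ar_b)^2],\qquad R_\lambda=\ell_0+\lambda\ell_1 .
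$$
The anchor regression coefficient $b^\lambda$ minimizes $R_\lambda$. Theorem 1 of Rothenhäusler et al. (2021) states that
$$
\sup_{v:\ vv^\top\preceq\gamma N}\mathbb E_v[r_b^2]=R_\gamma(b). \tag{1}
$$
Here $v$ is added to the structural equations, and $N$ is the second moment matrix of the training shifts. They also prove a version for random $v$ independent of the noise.

### 1.2 Our contribution

We allow $v=\Delta U+\delta$. Here $U$ is a vector of variables of the perturbed system, $\Delta$ is an unknown matrix of edge changes, and $\delta$ is a shift.

1. Theorem 1 gives the exact worst-case risk for every $b$, every $U$ and every strength, with no further assumption on the model. Identity (1) is the case $U=0$.
2. If $U$ consists of covariates, anchor regression with an explicit parameter $\gamma^*\ge\gamma$ is minimax (Theorem 2). We determine exactly when the edge changes cost nothing beyond (1).
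3. If $U$ may include $Y$, the minimax predictor is explicit up to one scalar, but it can leave the anchor path (Theorem 3).
4. For arbitrary interventions with bounded second moment, including do-interventions, the anchor path again contains a minimax predictor (Theorem 4).
5. One would like these linear predictors to be minimax among all predictors when the noise is Gaussian. This holds if $\gamma^*=\gamma$, but is false in general. Theorem 5 shows that it always holds up to a universal factor, and characterizes the best factor.

### 1.3 Related work

Identity (1) has been extended to $K$-class estimators (Jakobsen and Peters, 2022), proxies of anchors (Oberst et al., 2021), general noise distributions (Shen et al., 2023), unseen shift directions (Kostin et al., 2024) and rare shifts (Londschien, 2026). In these results the coefficient matrix is the same at training and test time. Kennerberg and Wit (2023) allow a random coefficient matrix, which is shared by all environments. Yang et al. (2026) obtain guarantees for reweightings of the covariates.

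Changes of mechanisms are studied by Christiansen et al. (2022) and Kühne et al. (2026), with a focus on the optimality of causal or invariant predictors. Thams et al. (2022) approximate the worst-case loss of a given predictor under small parametric changes. We are not aware of an earlier exact extension of (1) to edge interventions of finite strength.

Our tools are classical. El Ghaoui and Lebret (1997) apply the S-lemma to least squares with uncertain data. The cancellation behind Theorem 2 resembles the return difference identity of Kalman (1964), and we use a standard loop transformation from robust control. Square-root objectives like that of Theorem 4 are familiar from Wasserstein robustness (Blanchet et al., 2019; Qu and Kwon, 2024). The proof of Theorem 5 follows the hardest-subproblem idea of Donoho (1994) and the differential inequality method of Hodges and Lehmann (1951).

## 2 Population anchor regression under changing mechanisms

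### 2.1 A linear structural causal model

Let $Z=(X,Y,H)$, where $H$ is hidden. The training distribution and the distribution under an intervention $v$ solve
$$
Z=\mathbf BZ+\varepsilon+\mathbf MA\qquad\text{and}\qquad Z=\mathbf BZ+\varepsilon+v, \tag{2}
$$
respectively. The matrix $\mathrm{Id}-\mathbf B$ is invertible, and cycles are allowed. The noise $\varepsilon$ is centered, independent of $A$, and has the same law in both systems. Second moments are finite, and we write
$$
\Sigma_\varepsilon=\mathbb E[\varepsilon\varepsilon^\top],\qquad N=\mathbf M\,\mathbb E_{\rm train}[AA^\top]\,\mathbf M^\top .
$$
After removing redundant covariates, $\mathbb E_{\rm train}[XX^\top]$ is invertible.

A *system variable* is a fixed linear function of $(Z,\varepsilon)$, possibly vector-valued. By (2) it has the form $S=S_0\varepsilon+S_1v$, with $v=\mathbf MA$ in training. Define
$$
\begin{aligned}
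\langle S,S'\rangle_\lambda&:=\mathbb E_{\rm train}[SS'^\top]+(\lambda-1)\,\mathbb E_{\rm train}[(P_AS)(P_AS')^\top]\\
&\phantom{:}=S_0\Sigma_\varepsilon S_0'^\top+\lambda S_1NS_1'^\top .
\end{aligned}\tag{3}
$$
Thus $R_\lambda(b)=\langle r_b,r_b\rangle_\lambda$. Let $R_\infty(b)=\ell_0(b)$ if $\ell_1(b)=0$, and $R_\infty(b)=\infty$ otherwise. Put $R_\lambda^*=\min_bR_\lambda(b)$. The endpoint $b^\infty$ minimizes $\ell_0$ among the minimizers of $\ell_1$, and $b^0$ is defined with the roles reversed.

Fix $\gamma>0$, a system variable $U$ of *permitted parents*, and a positive definite matrix $\Omega$ that sets their scale. Our class of interventions is
$$
\mathcal D^\gamma=\Big\{v=\Delta U+\delta\ :\ \mathbb E[\delta\varepsilon^\top]=0,\ \ \Delta\Omega\Delta^\top+\mathbb E[\delta\delta^\top]\preceq\gamma N\Big\}. \tag{4}
$$
Here $U$ is evaluated in the perturbed system. The matrix $\Delta$ ranges over deterministic matrices for which the resulting linear system in $Z$ is nonsingular. The worst-case risk is
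$$
W_\gamma(b)=\sup_{v\in\mathcal D^\gamma}\mathbb E_v[r_b^2].
$$

Taking $\Delta=0$ gives the shifts in (1). For $U=X$, edges out of the covariates can be changed or added. For $U=\varepsilon$, the noise can be rescaled and mixed.

A natural choice of $\Omega$ is the *training scale* $\Omega=\mathbb E_{\rm train}[UU^\top]$. Then $\Delta\Omega\Delta^\top$ is the second moment that the added term would have on the training data.

### 2.2 Edge interventions: an example

**Example 1.** We use the running example of Rothenhäusler et al. (2021),
$$
X\leftarrow A+H+\varepsilon_X,\qquad Y\leftarrow X+2H+\varepsilon_Y ,
$$
where $A,H,\varepsilon_X,\varepsilon_Y$ are independent and centered, with unit variance. Take $U=X$ and the training scale $\Omega=3$. An intervention replaces $A$ by $\Delta X+\delta$, where $3\Delta^2+\mathbb E[\delta^2]\le\gamma$. With $x=(b-1)/(1-\Delta)$,
$$
\mathbb E_v[r_b^2]=5-4x+(2+\mathbb E[\delta^2])x^2 .
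$$
For the least squares coefficient $b^1=5/3$, this equals
$$
\frac{11}{3}+\frac49\cdot\frac{3\Delta^2+\mathbb E[\delta^2]-1}{(1-\Delta)^2}.
$$
So no intervention in $\mathcal D^1$ raises the risk above the training risk $11/3$. Yet $\Delta=1/\sqrt3$ raises $\mathbb E[X^2]$ from $3$ to more than $11$. In contrast to (1), this guarantee does not come from a domination of second moment matrices.

For $\gamma>1$ the tuning must change. As $\gamma\uparrow3$, we have $W_\gamma(b^\gamma)\to\infty$. By Corollary 1 below, the minimax coefficient for $1\le\gamma\le3$ is $2-\gamma/3$, and its worst-case risk is $3+2\gamma/3$.

### 2.3 Worst-case risk under perturbations

For $\gamma\le\lambda<\infty$, define
$$
D_\lambda=\frac\lambda\gamma\,\Omega-\langle U,U\rangle_\lambda,\qquad g_\lambda(b)=\langle U,r_b\rangle_\lambda,\qquad
\mathrm{Pen}_\lambda(b)=\sup_h\{2h^\top g_\lambda(b)-h^\top D_\lambda h\}.
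$$
The penalty equals $g_\lambda^\top D_\lambda^{+}g_\lambda$ if $D_\lambda\succeq0$ and $g_\lambda$ lies in its range. Otherwise it is infinite. Put $\mathrm{Pen}_\infty=0$.

**Theorem 1 (Exact worst-case risk).** *In the model of Section 2.1, for all $U$, $\Omega$, $\gamma$ and $b$,*
$$
\sup_{v\in\mathcal D^\gamma}\mathbb E_v[(Y-X^\top b)^2]=\min_{\lambda\in[\gamma,\infty]}\big\{R_\lambda(b)+\mathrm{Pen}_\lambda(b)\big\}. \tag{5}
$$
*The supremum is unchanged if $\delta$ is required to be deterministic, or to be centered Gaussian and independent of $\varepsilon$.*

If $U$ is observed, the right-hand side depends only on $\gamma$, $\Omega$ and the training distribution. Neither $\mathbf B$ nor $\mathbf M$ has to be identifiable. For $U=X$ we have $g_\lambda=-\frac12\nabla R_\lambda$, so edge interventions add a penalty on the gradient of the anchor loss.

The matrix $D_\lambda/\lambda$ increases with $\lambda$. Hence, for $\lambda\ge\gamma$, we have $D_\lambda\succeq0$ exactly when $\lambda\ge\gamma^*$, where
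$$
\gamma^*:=\inf\{\lambda\ge\gamma:\ D_\lambda\succeq0\},\qquad\inf\emptyset=\infty .
$$
Only $\lambda\ge\gamma^*$ matters in (5). In particular, $W_\gamma=R_\infty$ if $\gamma^*=\infty$.

### 2.4 Optimal predictive performance of anchor regression

**Theorem 2 (Anchor regression is minimax).** *If $U$ is a linear function of $X$, then*
$$
\min_bW_\gamma(b)=W_\gamma(b^{\gamma^*})=R^*_{\gamma^*}.
$$

**Corollary 1.** *Let $U$ be a linear function of $X$.*

*(a) If $\Omega\succeq\langle U,U\rangle_\gamma$, then $b^\gamma$ is minimax over $\mathcal D^\gamma$ and*
$$
\sup_{v\in\mathcal D^\gamma}\mathbb E_v[r_{b^\gamma}^2]=\sup_{v:\ vv^\top\preceq\gamma N}\mathbb E_v[r_{b^\gamma}^2].
$$
*For every other $\Omega$ the minimax risk is strictly larger, unless $\ell_1(b^\gamma)=0$.*

*(b) Let $\Omega$ be the training scale, and let $c$ be the largest eigenvalue of $\Omega^{-1}\mathbb E_{\rm train}[(P_AU)(P_AU)^\top]$. Then*
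$$
\gamma^*=\begin{cases}\gamma,&\gamma\le1,\\[2pt] \dfrac{\gamma(1-c)}{1-\gamma c},&1<\gamma<1/c,\\[6pt] \infty,&\text{otherwise.}\end{cases}\tag{6}
$$
*Formula (6) holds for any $U$.*

The edges covered by part (a) may point into $X$, $Y$ or $H$. The minimax statement also holds for every class between the shifts and $\mathcal D^\gamma$. For example, one may admit only edge changes that keep the graph acyclic.

In part (b), $c$ is the largest squared canonical correlation between $U$ and $A$. Suppose that $0<c<1$ and that the anchors are valid instruments that identify the causal parameter. Then the causal parameter is minimax already at the finite strength $1/c$.

**Other directions.** The proofs of Theorems 1, 2, 3 and 5 use only the second line of (3). They therefore hold for any $N\succeq0$, with that line as the definition of $\langle\cdot,\cdot\rangle_\lambda$ and $R_\lambda$.

One example is the loss of Shen et al. (2023), where $\varepsilon$ is the reference noise and $N$ is the average excess second moment of the noise. Another is $N+\tau\Sigma_\varepsilon$, which permits interventions on all variables if $\Sigma_\varepsilon\succ0$. For functions of $Z$, this choice turns (3) into $(1+\lambda\tau)\langle\cdot,\cdot\rangle_{\lambda/(1+\lambda\tau)}$, so the worst-case risk remains identified.

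### 2.5 Limitations of anchor regression when the response is a parent

Let $V=(X,Y)$ and $U=CV$, and assume that $\mathbb E_{\rm train}[VV^\top]$ is invertible. Let $e$ be the last unit vector of $\mathbb R^{d+1}$, and put
$$
Q_\lambda=\langle V,V\rangle_\lambda^{-1}-\frac\gamma\lambda\,C^\top\Omega^{-1}C .
$$

**Theorem 3 (Observed parents).** *If $\gamma^*<\infty$, then*
$$
\min_bW_\gamma(b)=\Big(\sup_{\gamma^*\le\lambda<\infty}e^\top Q_\lambda e\Big)^{-1}.
$$
*For $\lambda\ge\gamma^*$ with $e^\top Q_\lambda e>0$, the vector $b$ given by $(-b,1)=Q_\lambda e/(e^\top Q_\lambda e)$ satisfies $W_\gamma(b)\le1/(e^\top Q_\lambda e)$. It is minimax if $\lambda$ attains the supremum. If the supremum is not attained, $b^\infty$ is minimax.*

For $U=(X,Y)$ with the training scale, this solution is
$$
b=b^\lambda+\frac{\omega}{1-\omega}(b^\lambda-b^1),\qquad \omega=\frac{\gamma R_\lambda^*}{\lambda R_1^*}.
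$$
It extrapolates from least squares through an anchor solution. Leaving the anchor path can be essential.

**Example 2.** Let $X\leftarrow A_1+\varepsilon_1$ and $Y\leftarrow X+A_2+\varepsilon_2$, with independent standard Gaussian inputs. Then $b^\lambda=1$ for all $\lambda$. Take $U=Y$, the training scale $\Omega=4$, and $1\le\gamma<2$.

Theorem 3 with $\lambda=\gamma^*=\gamma/(2-\gamma)$ gives $W_\gamma(2)\le4/(2-\gamma)$. The intervention $v=s(1,1)^\top Y$ with $s^2=\gamma/8$ gives
$$
W_\gamma(1)\ge\frac{2s^2}{(1-2s)^2}\ge\frac{\gamma}{(2-\gamma)^2}.
$$
The ratio $W_\gamma(1)/W_\gamma(2)$ is unbounded as $\gamma\uparrow2$.

## 3 General interventions and nonlinear predictors

### 3.1 Hidden parents, noise and do-interventions

Any replacement of structural equations can be written as in (2), with $v$ the difference between the new and the old right-hand side. For instance, $do(Z_j=z)$ corresponds to $v_j=z-(\mathbf BZ)_j-\varepsilon_j$. The following result is an elementary case of (5).

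**Theorem 4 (Arbitrary dependence).**

*(a) Let $\tau\ge0$. Over all random vectors $v$, arbitrarily dependent on $\varepsilon$, with $\mathbb E_v[vv^\top]\preceq\gamma N+\tau\Sigma_\varepsilon$,*
$$
\sup_v\mathbb E_v[r_b^2]=\Big(\sqrt{\ell_0(b)}+\sqrt{\tau\ell_0(b)+\gamma\ell_1(b)}\Big)^2 .
$$

*(b) Let $\gamma<1$, let $U$ be arbitrary, and let $\Omega$ be the training scale. Then*
$$
W_\gamma(b)\le\Big(\sqrt{\ell_0(b)}+\sqrt{\gamma\ell_1(b)/(1-\gamma)}\Big)^2 .
$$
*Equality holds if the components of $U$ span all system variables in $L_2(\mathbb P_{\rm train})$.*

*Each of the two right-hand sides is minimized by some $b^\lambda$, $\lambda\in[0,\infty]$.*

If $\Sigma_\varepsilon\succ0$, part (a) covers every intervention with finite second moments once $\tau$ is large enough. Part (b) gives an identified bound even if the new edges come from hidden variables.

### 3.2 Nonlinear edge functions

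Let $v=\psi(U,\xi)$, where $\xi$ is a standard Gaussian vector independent of $\varepsilon$. Assume that $\psi$ is continuously differentiable and that its Jacobians satisfy
$$
\psi_u\Omega\psi_u^\top+\psi_\xi\psi_\xi^\top\preceq\gamma N\quad\text{everywhere.}\tag{7}
$$

**Proposition 1.** *Let $\varepsilon$ be Gaussian, and let $\gamma\,\mathbb E_{\rm train}[(P_AU)(P_AU)^\top]\prec\Omega$. Under (7), the perturbed system has a unique solution. If $\mathbb E_v[v]\,\mathbb E_v[v]^\top\preceq\gamma'N$, then*
$$
\mathbb E_v[r_b^2]\le W_\gamma(b)+\gamma'\ell_1(b).
$$
*For odd $\psi$ one can take $\gamma'=0$.*

Apart from the mean shift that they induce, nonlinear edges thus do no more harm than linear ones. Condition (7) cannot be replaced by a bound on the training second moment of $\psi$.

**Example 3.** Let $X\leftarrow A_1+\varepsilon_1$ and $Y\leftarrow A_2+\varepsilon_2$, with independent standard Gaussian inputs. Let $\delta_n$ be independent of them, equal to $n$ with probability $\gamma/(2n^2)$ and to $0$ otherwise. Put $v=(\delta_n,\ n^2\mathbf 1\{X>n/2\})$.

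Evaluated at the training covariate, $\mathbb E\|v\|^2\to\gamma/2$. In the perturbed system, $\mathbb E_v[X^2]=1+\gamma/2$ but $\mathbb E_v[v_2^2]\ge\gamma n^2/4$. So the risk of every $b$ diverges.

### 3.3 Nonlinear predictors

Let $\mathcal V_{\rm lin}=\inf_bW_\gamma(b)$ and
$$
\mathcal V_{\rm all}=\inf_{f\text{ measurable}}\ \sup_{v\in\mathcal D^\gamma}\mathbb E_v[(Y-f(X))^2].
$$
Their ratio is governed by a problem with a single unknown edge coefficient. For independent standard Gaussian $\zeta_0,\zeta_1$, and for $|\alpha|<1$ and $\kappa\ge0$, let
$$
\rho(\alpha,\kappa)=\inf_f\sup_{|k|\le1}\mathbb E\Big[\big(k\zeta_0-f(\zeta_0-\alpha k\zeta_0,\ \zeta_1-\kappa k\zeta_0)\big)^2\Big],\qquad
\mu^*=\sup_{\alpha,\kappa}\frac1{(1+\kappa^2)\rho(\alpha,\kappa)}. \tag{8}
$$

**Theorem 5 (All measurable predictors).** *Let $\varepsilon$ be Gaussian.*

*(a) If $\gamma^*=\gamma$, then $\mathcal V_{\rm lin}=\mathcal V_{\rm all}$.*

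*(b) For every model and all $U,\Omega,\gamma$, we have $\mathcal V_{\rm lin}\le\mu^*\,\mathcal V_{\rm all}$. No smaller constant works, even if $d=2$ and $U=X_1$.*

*(c) The constant satisfies $\pi/(\pi-2)\le\mu^*\le2\pi$.*

Part (a) covers the guarantee in Corollary 1(a) and both classes in Theorem 4. There, no nonlinear predictor improves on the best linear one.

## 4 Practical guidance

**Choice of the regularization parameter.** Suppose that mechanisms may react differently to the covariates, with total strength at most $\gamma$ on the training scale. One estimates $c$ and runs ordinary anchor regression with the parameter (6). Example 1 shows that using $\gamma$ itself can be arbitrarily worse.

**Choice of the parents.** If the response may drive the change, Theorem 3 reduces the fit to a one-dimensional search. If nothing is known about the parents, one can minimize the relevant expression in Theorem 4 along the anchor path.

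**Limitations.** The results concern population quantities and a linear training model. Exactness in (5) refers to the whole class (4), which may contain cyclic systems. For subclasses, (5) is an upper bound.

## 5 Discussion and outlook

The worst-case interpretation of anchor regression does not depend on exogenous test perturbations. For edge changes out of covariates, the additional risk is a gradient penalty that vanishes at the anchor solution. Edge changes out of the response can require a different estimator.

Two questions remain. We have characterized $\mu^*$ but have not computed its value. We also have no exact formula when each target variable has its own set of permitted parents.

## References

- D. Bertsekas. *Nonlinear Programming*, 2nd edition. Athena Scientific, 1999.
- J. Blanchet, Y. Kang and K. Murthy. Robust Wasserstein profile inference and applications to machine learning. *Journal of Applied Probability* 56, 2019.
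- S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- R. Christiansen, N. Pfister, M. Jakobsen, N. Gnecco and J. Peters. A causal framework for distribution generalization. *IEEE TPAMI* 44, 2022.
- D. Donoho. Statistical estimation and optimal recovery. *Annals of Statistics* 22, 1994.
- L. El Ghaoui and H. Lebret. Robust solutions to least-squares problems with uncertain data. *SIAM Journal on Matrix Analysis and Applications* 18, 1997.
- J. Hodges and E. Lehmann. Some applications of the Cramér–Rao inequality. *Second Berkeley Symposium*, 1951.
- M. Jakobsen and J. Peters. Distributional robustness of K-class estimators and the PULSE. *Econometrics Journal* 25, 2022.
- R. Kalman. When is a linear control system optimal? *Journal of Basic Engineering* 86, 1964.
- P. Kennerberg and E. Wit. Optimal worst-risk minimization in structural equation models with random coefficients. arXiv:2307.15350, 2023.
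- J. Kostin, N. Gnecco and F. Yang. Achievable distributional robustness when the robust risk is only partially identified. *NeurIPS*, 2024.
- L. Kühne, F. Schur and J. Peters. Prediction-intervention games and invariant sets. arXiv:2605.16828, 2026.
- M. Londschien. CVaR anchor regression protects against rare shifts. arXiv:2609.27034, 2026.
- M. Oberst, N. Thams, J. Peters and D. Sontag. Regularizing towards causal invariance: linear models with proxies. *ICML*, 2021.
- I. Pólik and T. Terlaky. A survey of the S-lemma. *SIAM Review* 49, 2007.
- Z. Qu and Y. Kwon. Distributionally robust instrumental variables estimation. arXiv:2410.15634, 2024.
- D. Rothenhäusler, N. Meinshausen, P. Bühlmann and J. Peters. Anchor regression: heterogeneous data meet causality. *JRSS B* 83, 215–246, 2021. arXiv:1801.06229.
- X. Shen, P. Bühlmann and A. Taeb. Causality-oriented robustness: exploiting general noise interventions. arXiv:2307.10299, 2023.
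- N. Thams, M. Oberst and D. Sontag. Evaluating robustness to dataset shift via parametric robustness sets. *NeurIPS*, 2022.
- L. Yang, C. Scheidegger, X. Shen and P. Bühlmann. Causal robustness from synthetic environments. arXiv:2610.26250, 2026.

## 6 Appendix

### 6.1 Notation and auxiliary results

We write $I$ for identity matrices, and $\|\cdot\|$ for Euclidean and operator norms. We use four standard facts.

- **S-lemma** (Pólik and Terlaky, 2007). Let $\chi,q$ be real polynomials of degree at most two, with $q>0$ somewhere, and let $w\in\mathbb R$. Then $\chi\le w$ on $\{q\ge0\}$ if and only if $\chi+sq\le w$ everywhere for some $s\ge0$.
- **Danskin's theorem** (Bertsekas, 1999). Let $\phi(b,T)$ be convex in $b$, with $\phi$ and $\nabla_b\phi$ jointly continuous and $T$ in a compact set. The subdifferential of $\max_T\phi(\cdot,T)$ is the convex hull of the gradients at the maximizing $T$.
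- **Gaussian Poincaré inequality** (Boucheron et al., 2013). A continuously differentiable function $f$ of a standard Gaussian vector satisfies $\mathrm{Var}(f)\le\mathbb E\|\nabla f\|^2$.
- **Monotone limits.** If continuous coercive functions increase pointwise, their minima increase to the minimum of the limit, which may be infinite. This follows by intersecting nested compact sublevel sets.

Choose $F_0$ and $F$ of full column rank with $F_0F_0^\top=\Sigma_\varepsilon$ and $FF^\top=\gamma N$. Then $\varepsilon=F_0\zeta$ with $\mathbb E[\zeta\zeta^\top]=I$. The matrix inequality in (4) says that
$$
\Delta=F\Delta_0\Omega^{-1/2},\qquad\delta=F\delta_0,\qquad\Delta_0\Delta_0^\top+\mathbb E[\delta_0\delta_0^\top]\preceq I .
$$
In particular, $v=Fa$ for a random vector $a$. Every system variable is a fixed linear function of $(\zeta,a)$. Write
$$
\Omega^{-1/2}U=J\zeta+Ga,\qquad r_b=p^\top\zeta+m^\top a .
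$$
Then $\ell_0(b)=\|p\|^2$ and $\gamma\ell_1(b)=\|m\|^2$. With $t=\lambda/\gamma$, equation (3) gives
$$
R_\lambda(b)+\mathrm{Pen}_\lambda(b)=\sup_h\big\{\|p+J^\top h\|^2+t\,q(h)\big\},\qquad q(h):=\|m+G^\top h\|^2-\|h\|^2, \tag{9}
$$
and
$$
D_\lambda\succeq0\iff JJ^\top+tGG^\top\preceq tI. \tag{10}
$$

**Lemma 1.** *The interventions in $\mathcal D^\gamma$ are exactly those with*
$$
a=KJ\zeta+\delta',\qquad\mathbb E[\delta'\zeta^\top]=0,\qquad\mathbb E[\delta'\delta'^\top]\preceq\Phi(K):=(I+KG)(I+KG)^\top-KK^\top
$$
*for some matrix $K$.*

*Proof.* The perturbed system is equivalent to $a=\Delta_0(J\zeta+Ga)+\delta_0$. It is nonsingular exactly when $I-\Delta_0G$ is invertible.

Put $K=(I-\Delta_0G)^{-1}\Delta_0$. Then $(I-\Delta_0G)^{-1}=I+KG$, so $a$ has the stated form with $\delta'=(I+KG)\delta_0$. Multiplying the constraint by $I+KG$ and its transpose gives the stated bound.

Conversely, let $\Phi(K)\succeq0$. If $x^\top(I+KG)=0$, then $0\le x^\top\Phi(K)x=-\|K^\top x\|^2$, which forces $x=0$. So $I+KG$ is invertible. The choices $\Delta_0=(I+KG)^{-1}K$ and $\delta_0=(I+KG)^{-1}\delta'$ reverse the construction. ∎

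### 6.2 Proof of Theorem 1

If $m=0$, every intervention has risk $\ell_0(b)$. The right-hand side of (5) is at least $\ell_0(b)$, with equality at $\lambda=\infty$.

Now let $m\ne0$. Fix $K$ with $\Phi(K)\succeq0$, and put $h=K^\top m$. Then $m^\top\Phi(K)m=q(h)\ge0$. By Lemma 1, the largest risk for this $K$ is
$$
\chi(h):=\|p+J^\top h\|^2+q(h).
$$
It is attained by an independent $\delta'\sim\mathcal N(0,\Phi(K))$. It is also attained by the constant $\delta'=\Phi(K)m/\sqrt{q(h)}$, read as $0$ if $q(h)=0$.

We next determine which $h$ occur. Put $\tilde m=m+G^\top h$, and suppose that $q(h)>0$ and $m^\top\tilde m\ne0$. Let $\Delta_0=\tilde mh^\top/\|\tilde m\|^2$. Then
$$
\|\Delta_0\|<1,\qquad\det(I-\Delta_0G)=\frac{m^\top\tilde m}{\|\tilde m\|^2}\ne0,\qquad(I-\Delta_0G)^\top\tilde m=m .
$$
The corresponding $K$ therefore satisfies $K^\top m=\Delta_0^\top\tilde m=h$.

These $h$ are dense in $\{q\ge0\}$. Indeed, a zero of $q$ outside the closure of $\{q>0\}$ would be a local maximum of $q$. For a quadratic it would be a global maximum, contradicting $q(0)=\|m\|^2>0$. Moreover, $m^\top\tilde m$ is an affine function of $h$ that is not identically zero.

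Consequently $W_\gamma(b)=\sup_{q\ge0}\chi$. By the S-lemma this equals $\min_{s\ge0}\sup_h(\chi+sq)$. If the first supremum is infinite, so is the second for every $s$. Putting $t=1+s$ and using (9) proves (5), since $R_\infty(b)=\infty$. ∎

### 6.3 Proof of Theorem 2 and Corollary 1

Penalties are nonnegative and $R_\lambda$ increases with $\lambda$. Hence (5) gives $W_\gamma\ge R_{\gamma^*}$, with equality if $\gamma^*=\infty$.

Let $\gamma^*<\infty$. The normal equations give $\langle X,r_b\rangle_{\gamma^*}=0$ at $b=b^{\gamma^*}$, so $g_{\gamma^*}(b^{\gamma^*})=0$. As $D_{\gamma^*}\succeq0$, the penalty vanishes there. Thus $W_\gamma(b^{\gamma^*})\le R^*_{\gamma^*}$, which proves Theorem 2.

The condition in Corollary 1(a) is equivalent to $\gamma^*=\gamma$, so the first claim follows from (1). Suppose that $\gamma^*>\gamma$ and $R^*_{\gamma^*}=R^*_\gamma$. Then
$$
R_\gamma^*\le R_\gamma(b^{\gamma^*})\le R_{\gamma^*}(b^{\gamma^*})=R^*_\gamma .
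$$
Hence $b^{\gamma^*}=b^\gamma$ and $\ell_1(b^\gamma)=0$.

For (b), let $c_i\in[0,1]$ be the eigenvalues in question. Then $D_\lambda\succeq0$ means that $\lambda(1-\gamma c_i)\ge\gamma(1-c_i)$ for all $i$. If $\gamma\le1$, this holds at $\lambda=\gamma$. If $\gamma>1$, it requires $\gamma c<1$. In that case $(1-c_i)/(1-\gamma c_i)$ is at least one and increases with $c_i$, which gives (6). ∎

### 6.4 Proof of Theorem 3

Fix a finite $\lambda\ge\gamma^*$. Write $S=\langle V,V\rangle_\lambda$ and $\theta=(-b,1)$. By Schur complements, $D_\lambda\succeq0$ implies $Q_\lambda\succeq0$. We have
$$
R_\lambda(b)+\mathrm{Pen}_\lambda(b)=\sup_h\big\{(\theta+C^\top h)^\top S(\theta+C^\top h)-t\,h^\top\Omega h\big\},
$$
and the expression in braces is concave in $h$.

For any $y$, choose $h=t^{-1}\Omega^{-1}Cy$ and use $x^\top Sx\ge2y^\top x-y^\top S^{-1}y$. This shows that the supremum is at least $2y^\top\theta-y^\top Q_\lambda y$. Maximizing over multiples $y$ of $e$ gives the lower bound $1/(e^\top Q_\lambda e)$ for every $b$.

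If $e^\top Q_\lambda e>0$, take $y=e/(e^\top Q_\lambda e)$ and $\theta=Q_\lambda y$. The same $h$ satisfies $\theta+C^\top h=S^{-1}y$. It is therefore stationary, hence a maximizer, and the lower bound is attained.

Finally, $e^\top S^{-1}e=1/R_\lambda^*$, and $R^*_\lambda\uparrow R^*_\infty$ by monotone limits. So the continuous function $\lambda\mapsto e^\top Q_\lambda e$ tends to $1/R_\infty^*$. Minimizing (5) first over $b$ and then over $\lambda$ proves all claims. ∎

### 6.5 Proof of Theorem 4

(a) Projection on $\zeta$ writes any $v$ as $\Delta\zeta+\delta$ with $\mathbb E[\delta\zeta^\top]=0$. Then $\mathbb E[vv^\top]=\Delta\Delta^\top+\mathbb E[\delta\delta^\top]$. So the class is (4) with $U=\zeta$, $\Omega=I$, and $N$ replaced by $N+(\tau/\gamma)\Sigma_\varepsilon$.

Here $J=I$, $G=0$ and $\|m\|^2=\tau\ell_0+\gamma\ell_1$. For $t>1$, expression (9) equals
$$
\frac t{t-1}\|p\|^2+t\|m\|^2,
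$$
and $t\in\{1,\infty\}$ gives the limiting values. The minimum is $(\|p\|+\|m\|)^2$.

(b) The training scale means that $JJ^\top+GG^\top/\gamma=I$. Thus $x=J^\top h$ and $y=G^\top h$ satisfy $\|h\|^2=\|x\|^2+\|y\|^2/\gamma$. Hence (9) is at most
$$
\sup_{x,y}\Big\{\|p+x\|^2-t\|x\|^2+t\|m+y\|^2-\frac t\gamma\|y\|^2\Big\}=\frac t{t-1}\|p\|^2+\frac t{1-\gamma}\|m\|^2 .
$$
In the spanning case all pairs $(x,y)$ occur, so equality holds. Now minimize over $t$ as in (a).

Both objectives are continuous and coercive in $b$, and strictly increasing in each of $\ell_0$ and $\ell_1$. A minimizer is therefore Pareto optimal for these two convex functions. By separation, it minimizes a nontrivial nonnegative combination of them. If both weights are positive, it is some $b^\lambda$ with $0<\lambda<\infty$. Otherwise Pareto optimality makes it $b^0$ or $b^\infty$. ∎

### 6.6 Proof of Proposition 1

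The hypothesis on $\Omega$ says that $\|G\|<1$. By (7), $\psi-\psi(0,0)$ takes values in the range of $F$. Write $v=\psi(0,0)+Fa$. The system becomes a fixed point equation for $a$ with Lipschitz constant at most $\|G\|$. It has a unique solution, which is a continuously differentiable function of $(\zeta,\xi)$ with bounded derivative.

Differentiate this equation at a fixed $(\zeta,\xi)$. The gradient of $r_b$ there equals its gradient under the linear intervention $\Delta=\psi_u$, $\delta=\psi_\xi\xi$, with the Jacobians frozen at that point. This intervention lies in $\mathcal D^\gamma$, and its risk is the squared norm of the gradient. So $\|\nabla r_b\|^2\le W_\gamma(b)$ everywhere, and the Poincaré inequality gives $\mathrm{Var}_v(r_b)\le W_\gamma(b)$.

Finally, $r_b=w^\top(\varepsilon+v)$ for a vector $w$ with $w^\top Nw=\ell_1(b)$. Hence $(\mathbb E_v[r_b])^2\le\gamma'\ell_1(b)$. If $\psi$ is odd, uniqueness makes $v$ an odd function of $(\zeta,\xi)$, so it has mean zero. ∎

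### 6.7 Proof of Theorem 5

In Steps 1–3 we assume $\|G\|<1$.

**Step 1: removing the feedback.** Put $\Gamma=(I-G^\top G)^{-1/2}$ and $K_c=G^\top(I-GG^\top)^{-1}$. Completing the square gives
$$
\Phi(K)=\Gamma^2-(K-K_c)(I-GG^\top)(K-K_c)^\top .
$$
Substitute
$$
K=K_c+\Gamma T(I-GG^\top)^{-1/2},\qquad\bar J=(I-GG^\top)^{-1/2}J,\qquad\bar a=\Gamma^{-1}(a-K_cJ\zeta).
$$
By Lemma 1, the class becomes $\bar a=T\bar J\zeta+\bar\delta$, with $\bar\delta$ uncorrelated with $\zeta$ and $TT^\top+\mathbb E[\bar\delta\bar\delta^\top]\preceq I$. The pair $(X,Y)$ is a fixed linear function of $(\zeta,\bar a)$. By (10), $\gamma^*=\gamma$ is equivalent to $\|\bar J\|\le1$. We may therefore assume $G=0$, and we drop the bars.

**Step 2: a least favourable mixture.** For $\|T\|\le1$, let $\mathbb P_T$ be the centered Gaussian law with an independent $\delta\sim\mathcal N(0,I-TT^\top)$. Then $W_\gamma(b)=\max_T\mathbb E_T[r_b^2]$, which is continuous and coercive. Let $b$ minimize it, and write $r=r_b=p^\top\zeta+m^\top a$.

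By Danskin's theorem, there are finitely many maximizers $T^{(i)}$ and probability weights $\pi_i$ with $\sum_i\pi_i\mathbb E_{T^{(i)}}[rX]=0$. Put $\bar T=\sum_i\pi_iT^{(i)}$. With $h=T^\top m$, direct calculation gives
$$
\mathbb E_T[r\zeta]=p+J^\top h,\qquad\mathbb E_T[ra]=m+T\{J(p+J^\top h)-h\}. \tag{11}
$$

Call $T$ a *saddle* if it is a maximizer and $\mathbb E_T[rX]=0$. For a saddle, Gaussianity gives $\mathbb E_T[Y\mid X]=X^\top b$, and hence $\mathcal V_{\rm all}=\mathcal V_{\rm lin}$. If $m=0$, every $T$ is a maximizer and (11) is affine in $T$. So $\bar T$ is a saddle.

Let $m\ne0$. By the proof of Theorem 1, there is a finite $t\ge1$ with
$$
W_\gamma(b)=\sup_h\{\|p+J^\top h\|^2+t(\|m\|^2-\|h\|^2)\}.
$$
The expression in braces is concave in $h$. At $h=T^\top m$ it exceeds $\mathbb E_T[r^2]$ by $(t-1)(\|m\|^2-\|h\|^2)\ge0$. Thus $T$ is a maximizer exactly when
$$
J(p+J^\top h)=th\qquad\text{and}\qquad(t-1)(\|m\|-\|h\|)=0. \tag{12}
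$$

If $\|h\|=\|m\|$, then $Th=TT^\top m=m$. Hence $\mathbb E_T[ra]=tm$ for every maximizer. By (11), *every* mixture of maximizers under which $h$ has mean $\bar h:=\bar T^\top m$ satisfies $\mathbb E[rX]=0$.

The vector $\bar h$ satisfies the first equation in (12). If it also satisfies the second, $\bar T$ is a saddle. Otherwise $t>1$ and $\|\bar h\|<\|m\|$. Then $T^{(1)\top}m-\bar h$ is a nonzero eigenvector of $JJ^\top$ with eigenvalue $t$. This is impossible if $\|J\|\le1$, which proves (a) in the present case.

**Step 3: a hardest one-parameter family.** In the remaining case, let $h_0$ be a unit eigenvector of $JJ^\top$ with eigenvalue $t$. Write
$$
\bar h=h_\perp+\alpha sh_0,\qquad h_\perp^\top h_0=0,\qquad s=(\|m\|^2-\|h_\perp\|^2)^{1/2}.
$$
Then $s>0$ and $|\alpha|<1$. Put $\sigma=s\sqrt t$, $p_\perp=p+J^\top h_\perp$ and $\zeta_0=h_0^\top J\zeta/\sqrt t$.

Since $Jp_\perp=th_\perp$, the standard Gaussian $\zeta_0$ is independent of $p_\perp^\top\zeta$. Write $p_\perp^\top\zeta=\sigma\kappa\zeta_1$, with $\kappa\ge0$ and $\zeta_1$ standard Gaussian. If $p_\perp=0$, let $\zeta_1$ be an auxiliary independent variable.

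For $|k|\le1$, consider the intervention $T_k=m(h_\perp+ksh_0)^\top/\|m\|^2$ with $\delta=0$. With $u=k\zeta_0$, it gives
$$
a=\frac{m}{\|m\|^2}(h_\perp^\top J\zeta+\sigma u),\qquad r=\sigma(u+\kappa\zeta_1).
$$
By (12), $T_{\pm1}$ are maximizers. Under $\mathbb P_{T_{\pm1}}$ we have $m^\top\delta=0$, so setting $\delta=0$ changes neither $r$ nor $\mathbb E[rX]$. Thus $W_\gamma(b)=\sigma^2(1+\kappa^2)$. Moreover, $\mathbb E[rX]=0$ when $k=\pm1$ has probability $(1\pm\alpha)/2$.

Each covariate has the form $c_0\zeta_0+c_1\zeta_1+c_2u$, plus a linear function of the remaining Gaussian coordinates $\zeta'$. The coefficients do not depend on $k$. Orthogonality to $r$ gives $c_0\alpha+c_1\kappa+c_2=0$. Hence $X$ is a fixed function of $(\zeta_0-\alpha u,\ \zeta_1-\kappa u,\ \zeta')$. Also
$$
Y=X^\top b+\sigma\kappa(\zeta_1-\kappa u)+\sigma(1+\kappa^2)u .
$$
Any predictor of $Y$ therefore yields an estimator of $u$ in (8), randomized by $\zeta'$. Averaging over $\zeta'$ does not increase its risk. We conclude that
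$$
\mathcal V_{\rm all}\ge\sigma^2(1+\kappa^2)^2\rho(\alpha,\kappa)\ge\mathcal V_{\rm lin}/\mu^* .
$$

**Step 4: strong feedback.** Return to the coordinates of Section 6.1, and let $\|G\|=1$. For $s<1$, the class $\mathcal D^{s\gamma}\subseteq\mathcal D^\gamma$ has $G$ replaced by $\sqrt sG$, so Steps 1–3 apply to it. Scaling $(\Delta,\delta)$ by $\sqrt s$ shows that $W_{s\gamma}\uparrow W_\gamma$ pointwise as $s\uparrow1$. By monotone limits, the inequality in (b) passes to $s=1$.

The same argument completes (a). Indeed, $\gamma^*=\gamma$ means $JJ^\top+GG^\top\preceq I$. This implies $\|G\|\le1$, and it is preserved when $G$ is scaled down.

Now let $\|G\|>1$. By (10), $\gamma^*=\infty$ and $\mathcal V_{\rm lin}=R^*_\infty$. Choose a unit vector $h$ with $\|G^\top h\|=\|G\|=1/\cos\vartheta$, where $0<\vartheta<\pi/2$. Add an isolated hidden variable with standard Gaussian noise $\xi$, and take
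$$
U'=\cos\vartheta\;h^\top\Omega^{-1/2}U+\sin\vartheta\;\xi,\qquad\Omega'=1 .
$$
Every intervention for $(U',\Omega')$ lies in the original class, because its $\xi$-term can be moved into $\delta$. The new problem has $\|G'\|=1$ and $J'\ne0$. By (10), its linear minimax risk is again $R^*_\infty$. The preceding case now gives the inequality in (b).

**Step 5: the constant is optimal.** Fix $\alpha$ and $\kappa$. Let $A$ be standard Gaussian, and consider
$$
X_1\leftarrow\zeta_0-\alpha A,\qquad Y\leftarrow\alpha X_1+A,\qquad X_2\leftarrow\zeta_1-\kappa Y ,
$$
with $U=X_1$ and $\Omega=\gamma$. An intervention replaces $A$ by $\Delta X_1+\delta$, where $\Delta^2+\mathbb E[\delta^2]/\gamma\le1$.

The number $k=(\alpha+\Delta)/(1+\alpha\Delta)$ ranges over $[-1,1]$. For $\delta=0$,
$$
Y=k\zeta_0,\qquad(1-\alpha^2)X_1=(1-\alpha k)\zeta_0,\qquad X_2=\zeta_1-\kappa k\zeta_0,
$$
which is problem (8). Under the mixture of $k=\pm1$ with mean $\alpha$, the residual $Y+\kappa X_2/(1+\kappa^2)$ is orthogonal to $X$. Its second moment is $1/(1+\kappa^2)$, so $\mathcal V_{\rm lin}\ge1/(1+\kappa^2)$.

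The infimum in (8) may be restricted to Lipschitz $f$. To see this, take $f$ with finite maximal risk, and set it to zero where $|f(x)|>n$ or $\|x\|>n$. That event has probability tending to zero uniformly in $k$, so the maximal risk grows by at most $o(1)$. Then approximate in $L_2(\mathbb R^2)$ by smooth functions with compact support. This suffices because the densities of the observation are uniformly bounded.

The term $\delta$ moves $(X,Y)$ by $O(\sqrt\gamma)$ in $L_2$, uniformly over the class. Hence $\limsup_{\gamma\to0}\mathcal V_{\rm all}\le\rho(\alpha,\kappa)$. This completes (b).

**Step 6: bounds on $\mu^*$.** For $\kappa=0$ and $\alpha>0$, the estimator $f(x)=(\sqrt{2/\pi}\,\mathrm{sgn}(x_1)-x_1)/\alpha$ has risk $(1-2/\pi)/\alpha^2$ for every $k$. Letting $\alpha\uparrow1$ gives $\mu^*\ge\pi/(\pi-2)$.

For the upper bound, let $f$ have maximal risk $\bar\rho<\infty$ in (8). Put $z_0=x_1/(1-\alpha k)$ and $z_1=x_2+\kappa kz_0$. With $\varphi$ the standard normal density, the observation has density $p_k(x)=\varphi(z_0)\varphi(z_1)/(1-\alpha k)$. At fixed $x$,
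$$
\partial_k(kz_0)=\frac{z_0}{1-\alpha k},\qquad\partial_k\log p_k=\frac{\alpha(1-z_0^2)-\kappa z_0z_1}{1-\alpha k}.
$$
The last numerator has second moment $2\alpha^2+\kappa^2$. Define
$$
\eta(k)=\int\mathrm{sgn}(x_1)\,(kz_0-f(x))\,p_k(x)\,dx ,
$$
so that $|\eta(k)|\le\sqrt{\bar\rho}$.

Apply the fundamental theorem of calculus to the integrand. By Cauchy–Schwarz, its derivative in $k$ is integrable over $(k,x)$. Fubini's theorem and Cauchy–Schwarz then give
$$
2\sqrt{\bar\rho}\ \ge\ \eta(1)-\eta(-1)\ \ge\ \int_{-1}^1\frac{\sqrt{2/\pi}-\sqrt{\bar\rho\,(2\alpha^2+\kappa^2)}}{1-\alpha k}\,dk .
$$
We have $\int_{-1}^1(1-\alpha k)^{-1}dk=2/\beta$, where $\beta=\alpha/\operatorname{artanh}\alpha$, and $\beta=1$ for $\alpha=0$. Therefore
$$
\frac2\pi\le\bar\rho\,\big(\beta+\sqrt{2\alpha^2+\kappa^2}\big)^2\le\bar\rho\,\Big(3(\alpha^2+\beta^2)+\frac32\kappa^2\Big).
$$

Write $\alpha=\tanh y$. For $y\neq0$, the expansion $\sinh^{-2}y=\sum_{j\in\mathbb Z}(y+i\pi j)^{-2}$ gives $y^{-2}\le\sinh^{-2}y+1/3$. Hence
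$$
\alpha^2+\beta^2=\tanh^2y\,(1+y^{-2})\le1+\tfrac13\tanh^2y\le\tfrac43 ,
$$
and the same bound is clear for $y=0$. Thus $2/\pi\le4(1+\kappa^2)\bar\rho$, which gives $\mu^*\le2\pi$. ∎
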